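\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathsf h}
\newcommand{\vv}{\mathsf v}
\newcommand{\rev}{\mathrm{rev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{The polynomial order of grid Ramsey numbers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The grid Ramsey number $\gr(H,K_k)$ is the least $N$ for which every red/blue coloring of the edges of $K_N\square K_N$ has a red copy of the grid subgraph $H$ or a blue $K_k$. He, Mahabaduge, Pothapragada, Rooney and Seabold proved that it is polynomial in $k$ for every simple cycle $H$ other than the square, with an exponent that grows exponentially in the length of $H$. We prove that $\gr(H,K_k)=O_H(k^3)$ for all these cycles, and that this is sharp for each of them that has four corners. For the alternating $6$-cycle, whose Ramsey number was known to have order between $k^2/\log k$ and $k^3$, we prove that $\gr(AC_6,K_k)=k^{3-o(1)}$. We also show that for a simple cycle with $2t$ corners the exponent lies between $1+\Omega(1/t)$ and $1+O(\log t/t)$.
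\end{abstract}

\section{Introduction}

For $3$-graphs $F$ and $F'$, let $R(F,F')$ be the least $N$ such that every red/blue coloring of the triples of an $N$-set has a red $F$ or a blue $F'$. An important intermediate case between graph and hypergraph Ramsey theory arises when $F'$ is the star $S_k^{(3)}$, which consists of all triples through one fixed vertex of a $(k+1)$-set. Cliques versus stars were studied by Fox and He \cite{FH} and by Conlon, Fox, He, Mubayi, Suk and Verstra\"ete \cite{CFHMSV}. The latter paper reduced the problem for $K_4^{(3)}$ to a problem about grids.

The grid $G_{N\times N}=K_N\square K_N$ has vertex set $[N]^2$, and two vertices are adjacent if they share a row or a column. A \emph{copy} of a grid subgraph $H$ is its image under an injection of its columns into columns and of its rows into rows. A \emph{coclique} in a spanning subgraph of the grid is an independent set contained in one row or one column. We write $\gr(H,K_k)$ for the least $N$ such that every spanning subgraph of $G_{N\times N}$ has a copy of $H$ or a coclique of size $k$. For the square $G_{2\times2}$ this function is superpolynomial \cite{CFHMSV}. Our subject is its growth for longer cycles.

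\begin{definition}[Simple cycle, corners, sides]
A cycle in a grid is \emph{simple} if it meets each row and each column in a connected subgraph or not at all. A \emph{corner} is a vertex with one horizontal and one vertical edge, and the corners cut the cycle into \emph{sides}. A simple cycle either lies in one row or column, or has $2t$ corners for some $t\ge2$. The \emph{alternating cycle} $AC_{2t}$ has $2t$ sides of length one, and $AC'_{2t}$ denotes the simple cycle with $2t$ sides of length two.
\end{definition}

The main theorem of He, Mahabaduge, Pothapragada, Rooney and Seabold \cite{HMPRS} is that $\gr(H,K_k)=k^{O_H(1)}$ for every simple cycle $H$ of length $\ell\ge5$. Their proof doubles the exponent with each new row or column, and so gives an exponent exponential in $\ell$. They raised the problem of finding the actual polynomial order. We determine the best exponent valid for all these cycles.

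\begin{theorem}\label{thm:cubic}
Every simple cycle $H$ of length $\ell\ge5$ satisfies $\gr(H,K_k)\le400\ell k^3$. If in addition $H$ has exactly four corners, then $\gr(H,K_k)=\Theta_H(k^3)$.
\end{theorem}

One cycle was examined more closely in \cite{HMPRS}, where it is shown that $\Omega(k^2/\log k)\le\gr(AC_6,K_k)\le O(k^3)$. We prove that the upper bound has the correct exponent.

\begin{theorem}\label{thm:six}
We have $\gr(AC_6,K_k)\ge k^3\exp\bigl(-O((\log k)^{3/4})\bigr)$. Hence $\gr(AC_6,K_k)=k^{3-o(1)}$.
\end{theorem}

As the number of corners grows, the exponent tends to $1$, whatever the lengths of the sides.

\begin{theorem}\label{thm:many}
Let $H$ be a simple cycle of length at least $5$ with $2t\ge4$ corners. Then
\[
\Omega_t\bigl(k^{1+2/(2t-1)}\bigr)\le\gr(H,K_k)\le O_H\bigl(k^{1+400(\ln t)/t}\bigr).
\]
\end{theorem}

When all sides have length two we can be more precise.

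\begin{theorem}\label{thm:two}
For every $t\ge2$ we have $\gr(AC'_{2t},K_k)=O_t\bigl(k^{(t+1)/(t-1)}\bigr)$. This is the correct order of magnitude for $t\in\{2,3,5\}$.
\end{theorem}

Thus $AC_6$ has exponent $3$ while its subdivision $AC_6'$ has exponent $2$, so the number of corners does not determine the exponent. Our upper bounds also apply to even tight cycles $C_{2t}^{(3)}$ versus stars, for which \cite{HMPRS} gives $k^{O_t(1)}$.

\begin{corollary}\label{cor:tight}
For $t\ge3$ we have $R(C_{2t}^{(3)},S_k^{(3)})\le1600tk^3$ and $R(C_{2t}^{(3)},S_k^{(3)})=O_t\bigl(k^{1+400(\ln t)/t}\bigr)$.
\end{corollary}

Section~\ref{sec:prelim} fixes notation. The upper bounds in Theorems~\ref{thm:cubic} and~\ref{thm:many} are proved in Sections~\ref{sec:cubic} and~\ref{sec:many}. Section~\ref{sec:lower} contains the corresponding lower bounds and Theorem~\ref{thm:two}, and Section~\ref{sec:six} contains Theorem~\ref{thm:six}. We deduce Corollary~\ref{cor:tight} in Section~\ref{sec:hyper} and describe what remains open in Section~\ref{sec:further}.

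\section{Preliminaries}\label{sec:prelim}

We call the vertices of the grid \emph{cells}, and its rows and columns \emph{lines}. The cell $(x,y)$ lies in column $x$ and row $y$. In every proof of an upper bound, $G$ is a spanning subgraph of $G_{N\times N}$ with no coclique of size $k$, and $\ell$ is the length of the cycle $H$ that we seek.

\begin{definition}[Words and simple walks]
The \emph{word} of a walk lists the directions of its steps, $\hh$ for horizontal and $\vv$ for vertical. A \emph{run} is a maximal block of equal letters, and $w^{\rev}$ is the reverse of $w$. A horizontal step \emph{enters} the column of its final cell, and a vertical step enters the row of its final cell. A walk is \emph{simple} if each step enters a line containing no earlier cell of the walk.
\end{definition}

A simple walk meets each line in an interval of consecutive cells. If its word has both letters, then its two ends share no line. If $H$ is a simple cycle with corners, then a closed walk with the same word as $H$ is a copy of $H$ exactly when its steps enter pairwise distinct lines. Equivalently, it meets each line in at most one cyclic interval.

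\begin{lemma}\label{lem:core}
Suppose that $s$ graphs on a common vertex set each have independence number at most $a$. For any positive integer $M$, one can delete at most $sMa$ vertices so that every remaining vertex has degree at least $M$ in each of the graphs.
\end{lemma}

\begin{proof}
Repeatedly delete a vertex whose current degree in one of the graphs is less than $M$. The vertices deleted on account of a given graph span an $(M-1)$-degenerate, hence $M$-colorable, subgraph of it. So there are at most $Ma$ of them.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $d=\lfloor N/(4k)\rfloor$. At least $N^2/2$ cells of $G$ have at least $d$ horizontal and at least $d$ vertical neighbors.
\end{lemma}

\begin{proof}
In any line, the cells with fewer than $d$ neighbors in that line span a $d$-colorable graph. There are therefore at most $dk\le N/4$ of them.
\end{proof}

\section{The Cubic Upper Bound}\label{sec:cubic}

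As in the treatment of $AC_6$ in \cite{HMPRS}, we count paths with one horizontal and one vertical edge. We find a family of such paths in which both ends can be moved repeatedly. The following notion takes care of the side lengths.

\begin{definition}[Flexible edge]
An edge $uv$ of $G$ is \emph{flexible} if, for every $1\le j\le\ell$ and every set $F$ of at most $\ell$ cells, the line of $uv$ contains a path of length $j$ from $u$ to $v$ whose interior avoids $F$.
\end{definition}

\begin{lemma}\label{lem:flex}
At each cell, all but at most $2\ell k$ of the edges in each direction are flexible.
\end{lemma}

\begin{proof}
Consider the neighbors of $u$ in one line. By Lemma~\ref{lem:core}, all but $2\ell k$ of them lie in a subgraph of this neighborhood with minimum degree at least $2\ell$. From any $v$ in that subgraph, greedily take $j-1$ steps to new vertices of the subgraph outside $F$, and then step to $u$.
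\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cubic}]
Let $N=400\ell k^3$ and $d=N/(4k)$. By Lemmas~\ref{lem:degree} and~\ref{lem:flex}, at least $N^2/2$ cells have at least $d/2$ flexible edges in each direction. If $H$ has no corners, a single flexible edge gives a copy of it. So suppose that $H$ has $2t\ge4$ corners.

By averaging, there is a column $x$ for which at least $Nd^2/8>3\ell kN^2$ triples $(y,x_1,y_1)$ have the property that both edges of the path
\[
(x,y),\quad(x_1,y),\quad(x_1,y_1)
\]
are flexible. Call $(x,y)$ the \emph{head} and $(x_1,y_1)$ the \emph{tail} of the triple. We define three graphs on these triples. The first joins triples that differ only in $y$ and have adjacent heads. The second and third join triples that differ only in $x_1$, respectively only in $y_1$, and have adjacent tails. Each is a disjoint union of at most $N^2$ graphs with independence number less than $k$. By Lemma~\ref{lem:core}, all three have minimum degree at least $\ell$ on some nonempty set of triples.

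Within this set we may move the head vertically while fixing the tail, or move the tail in either direction while fixing the head. Each move has at least $\ell$ options, and these enter distinct lines. Fewer than $\ell$ rows and fewer than $\ell$ columns are ever used, so each move can enter an unused line.

Suppose that $t\ge3$. Choose five consecutive sides of $H$, the first of them vertical. Start at any triple in the set. Move the head along a path as long as the third side, and then move the tail along a path that follows the other $2t-5$ sides, beginning next to the first side. Together with the paths of the initial and final triples, these form a simple cycle. It agrees with $H$, except that the first, second, fourth and fifth sides are single flexible edges. Replace these in turn by paths of the required lengths through unused lines. This gives a copy of $H$.

Suppose that $t=2$. Since $\ell\ge5$, some side has length $a\ge2$, and by symmetry we may take it to be horizontal. Fix the head and move the tail along a path as long as the opposite side. Replace the two horizontal flexible edges at the head by paths of lengths $1$ and $a-1$, and replace the two vertical flexible edges by paths of the required lengths. Again we obtain $H$.
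\end{proof}

\section{Cycles with Many Corners}\label{sec:many}

The upper bound in Theorem~\ref{thm:many} will follow from the next statement.

\begin{prop}\label{prop:many}
Let $0<\gamma\le1/10$ and $T=\lceil3\gamma^{-1}\ln(1/\gamma)\rceil$. Let $H$ be a simple cycle with $2t$ corners, where $t\ge4T+1$. If $N$ is large in terms of $H$ and $\gamma$, and $k\le N^{1-4\gamma}$, then $G$ contains $H$.
\end{prop}

We use the expansion of independent sets, an idea of Erd\H os, Faudree, Rousseau and Schelp \cite{EFRS}, inside an extremal subgraph modeled on Tomon's $\alpha$-maximal graphs \cite{Tom}. Constants in this section may depend on $H$ and $\gamma$.

For $e\in\{\hh,\vv\}$, a set of cells is \emph{$e$-independent} if it spans no edge of direction $e$. Let $\alpha_e(A)$ be the largest size of an $e$-independent subset of $A$, and put $\alpha(A)=\max(\alpha_\hh(A),\alpha_\vv(A))$. Choose a nonempty set $U$ of cells maximizing $|U|^{1-\gamma}/\alpha(U)$, and write $n=|U|$ and $D=n/\alpha(U)$. For the whole grid this ratio is at least $N^{2-2\gamma}/(Nk)\ge N^{2\gamma}\ge n^\gamma$. Hence $n\to\infty$ with $N$, and
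\begin{equation}\label{eq:max}
D\ge n^{2\gamma},\qquad \alpha(A)\ge\frac nD\Bigl(\frac{|A|}n\Bigr)^{1-\gamma}\quad\text{for all }A\subseteq U.
\end{equation}

\begin{lemma}\label{lem:reach}
There is a constant $c>0$ with the following property. Every $X\subseteq U$ with $|X|=\sigma n$ and $\sigma\ge n^{-\gamma/2}$ has a subset $X'$ with $|X'|\ge|X|/2$ for which the following holds. Let $z\in X'$, let $F$ be a set of at most $n^\gamma$ lines not containing $z$, and let $w$ be a word with at most $\ell$ letters and at least $2T$ runs. Then the simple walks in $X'$ that start at $z$, have word $w$ and meet no line of $F$ have at least $c\sigma^{1/\gamma}n^{1-\gamma^3}$ distinct final cells.
\end{lemma}

\begin{proof}
Start with $X$. As long as the current set has, for some $e$, an $e$-independent subset $I$ with fewer than $\sigma D|I|/8$ neighbors in direction $e$ in the current set, delete $I$ and these neighbors. For each $e$, the union of the sets $I$ used is $e$-independent, so has size at most $n/D$. Thus at most $2(1+\sigma D/8)n/D\le\sigma n/2$ cells are deleted. Let $X'$ be what remains.

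Let $A$ be the set of final cells for some prefix of $w$, and let $A^+$ be the corresponding set after the next letter $e$. Fix one permitted walk to each cell of $A$. All but at most $\ell+n^\gamma$ of its extensions within $X'$ in direction $e$ are permitted. All but at most $\ell$ of those ending in $A$ are permitted, as $A$ meets no line of $F$. In particular, the $e$-edges inside $A\setminus A^+$ have maximum degree at most $\ell$. Hence
\begin{equation}\label{eq:step}
|A^+|\ge\frac{\sigma D}{16}\alpha_e(A),\qquad |A\setminus A^+|\le(\ell+1)\alpha_e(A).
\end{equation}
Since $\sigma D$ is large, these inequalities together give $|A^+|\ge|A|/2$.

Now suppose that $e$ is followed by the other letter $e'$, and let $A^{++}$ be the set reached after both. Put $\xi=|A|/n$ and $\theta=(n/D)(\xi/2)^{1-\gamma}$. Note that $\theta/|A|\le n^\gamma/D=o(1)$. If $\alpha_e(A)\ge\theta$, then $|A^{++}|\ge|A^+|/2\ge\sigma D\theta/32$. Otherwise $|A\cap A^+|\ge|A|/2$ by \eqref{eq:step}, so $\alpha(A\cap A^+)\ge\theta$ by \eqref{eq:max}. This must be attained in direction $e'$, and so $|A^{++}|\ge\sigma D\theta/16$. In both cases $|A^{++}|/n\ge\sigma\xi^{1-\gamma}/64$.

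The word $w$ contains $T$ disjoint pairs of consecutive distinct letters, and each of its other letters loses at most a factor $2$. Starting from density $1/n$, we end with density at least
\[
2^{-\ell}\bigl(2^{-\ell-6}\sigma\bigr)^{1/\gamma}n^{-(1-\gamma)^T}.
\]
As $(1-\gamma)^T\le\gamma^3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Starting at a corner, write the word of $H$ as $w_1w_2w_3$, where $w_1$ consists of the first $2T$ runs and $w_3$ of the last $2T$ runs. Then $w_2$ has more than $4T$ runs. Let $w_0$ be the alternating word with $2T$ letters whose last letter is the first letter of $w_2$. The word $w_0^{\rev}w_0$ is a subsequence of $w_2$. A \emph{base cycle at $v$} is a simple cycle in $G[U]$ whose word, read from the cell $v$, is $w_1w_0^{\rev}w_0w_3$. Its \emph{middle} is the part with word $w_0^{\rev}w_0$. We find many base cycles at one cell, and then insert the missing letters.

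\medskip\noindent\emph{Step 1: well-distributed walks.}
Let $r=\lfloor c2^{-1/\gamma}n^{1-\gamma^3}\rfloor$. For $i=1,\dots,n$ we choose a cell $u_i$, a set $A_i$ of $r$ cells, and for each $a\in A_i$ a simple walk $P_i(a)$ in $U$ from $u_i$ to $a$ with word $w_0$, such that
\begin{itemize}
\item[(a)] for each $i$, every line not containing $u_i$ meets at most $\lceil n^{1-\gamma/2}\rceil$ of the walks $P_i(a)$;
\item[(b)] every cell lies on at most $3\ell r$ of all $nr$ walks.
\end{itemize}
At stage $i$, let $X$ be the set of cells of $U$ lying on fewer than $2\ell r$ earlier walks. Then $|X|\ge n/2$. Take $u_i\in X'$ and choose its $r$ walks in $X'$ one at a time, each time forbidding the lines that have reached the bound in (a). At most $\ell n^{\gamma/2}\le n^\gamma$ lines are forbidden, so Lemma~\ref{lem:reach} always provides a new final cell. Both (a) and (b) follow.

\medskip\noindent\emph{Step 2: base cycles.}
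For each $i$ there are a set $S_i$ of lines and a set $B_i\subseteq A_i$ with $|B_i|\ge2^{-\ell}r$ such that, for $a\in B_i$, the lines of $S_i$ meeting $P_i(a)$ are exactly the two lines through $a$. Indeed, a uniformly random $S_i$ works for each $a$ with probability at least $2^{-\ell}$. Apply Lemma~\ref{lem:reach} to $B_i$, with $\sigma=\Omega(n^{-\gamma^3})$, to obtain $B_i'$. The number of final cells it guarantees is at least $2m$, where $m=n^{1-2\gamma^2}$.

Fix $v\in B_i'$. At least $2m$ cells $a$ are the end of a simple walk $Q$ in $B_i'$ from $v$ with word $w_1$. Given $Q$, at least $2m$ cells $a'$ are the end of a simple walk $Q'$ in $B_i'$ from $v$ with word $w_3^{\rev}$ that shares with $Q$ only the lines through $v$. By (a), and since $\gamma/2>2\gamma^2$, for at least $m$ of these cells the walks $P_i(a)$ and $P_i(a')$ share only the lines through $u_i$.

All lines meeting $Q$ or $Q'$ belong to $S_i$. So among $Q,P_i(a),P_i(a'),Q'$, cyclically consecutive walks share only the lines through their common end, and opposite walks share no line. The four walks therefore form a base cycle at $v$.

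We claim that some $v$ has at least $n^{1-\gamma}$ base cycles whose middles have pairwise no cell in common. Otherwise each $v$ has a set $Z_v$ of at most $\ell n^{1-\gamma}$ cells meeting the middle of every base cycle at $v$. If $v\in B_i'$, then at least $m$ of the walks $P_i(\cdot)$ meet $Z_v$: either $P_i(a)$ does for every choice of $a$ above, or it misses $Z_v$ for some $a$, and then $P_i(a')$ meets $Z_v$ for each of the $m$ corresponding cells $a'$. Summing over $i$ and $v$ and using (b), we get
\[
n\cdot2^{-\ell-1}r\cdot m\le n\cdot\ell n^{1-\gamma}\cdot3\ell r.
\]
This is false for large $n$, which proves the claim.

\medskip\noindent\emph{Step 3: inserting letters.}
We apply color coding \cite{AYZ} to these base cycles. Color the lines independently and uniformly with $\ell$ colors, and retain a cycle if, for every $j$, its $j$th step enters a line of color $j$. For some coloring, the set $J$ of retained cycles has size at least $\ell^{-\ell}n^{1-\gamma}$.

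For each position $j$ in the middle and each direction $e$, let $G_{j,e}$ be the graph on $J$ that joins two cycles if the cells they reach after $j$ steps form an edge of direction $e$. The middles are disjoint, so each of these at most $2\ell$ graphs has independence number at most $\alpha(U)\le n^{1-2\gamma}$. By Lemma~\ref{lem:core}, they all have minimum degree at least $\ell$ on some nonempty $J'\subseteq J$.

Fix an occurrence of $w_0^{\rev}w_0$ as a subsequence of $w_2$, and call the other letters of $w_2$ \emph{extra}. Start at $v$ on any cycle of $J'$ and read the word of $H$. At a letter that is not extra, advance one step along the current cycle. At an extra letter $e$, when at position $j$, step to position $j$ of a $G_{j,e}$-neighbor in $J'$, which becomes the current cycle. There are at least $\ell$ choices, entering distinct lines, and we choose one entering a line that no earlier step has entered.

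The result is a closed walk with the word of $H$. Its advancing steps enter lines of colors $1,2,3,\dots$ in order. An extra step at position $j$ enters a line of color at most $j$, because $w_1$ contains both letters. So no later advancing step enters that line. All steps thus enter distinct lines, and we have a copy of $H$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:many}]
Put $\gamma=20(\ln t)/t$, so that the claimed exponent is $1+20\gamma$. If $\gamma>1/10$, use the cubic bound. Otherwise $T\le0.15t+1$ and $4T+1\le t$. Proposition~\ref{prop:many} then gives $\gr(H,K_k)\le\lceil k^{1/(1-4\gamma)}\rceil$ for large $k$, and $1/(1-4\gamma)\le1+20\gamma$.
\end{proof}

\section{Lower Bounds and $AC'_{2t}$}\label{sec:lower}

Suppose that every line of a grid subgraph is a disjoint union of cliques. Then the corners of any simple cycle with $2t$ corners span a copy of $AC_{2t}$, so it is enough to avoid $AC_{2t}$. We do this first by a random construction and then by an algebraic one.

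\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:many}]
Let $k'=\lfloor k/2\rfloor$ and $N=\lfloor(k'^{\,2t+1}/4)^{1/(2t-1)}\rfloor$. Give each cell two independent uniform labels from $[k']$. Join two cells in a row if their first labels agree, and two cells in a column if their second labels agree. The expected number of copies of $AC_{2t}$ is at most $(N/k')^{2t}\le Nk'/4$. Fix an outcome with at most this many, mark a cell in each copy, and delete all edges at marked cells. No copy of $H$ remains.

At most $N/4$ rows and $N/4$ columns contain $k'$ or more marked cells. The other lines contain a square grid of side at least $3N/4$, in which every coclique has fewer than $2k'\le k$ cells.
\end{proof}

The algebraic construction arranges the edges of Wenger's graph \cite{Wen} as the cells of a grid.

\begin{lemma}\label{lem:wenger}
Let $t\ge2$, let $Q$ be a power of $4$, and let $\Gamma_1,\Gamma_2$ be graphs on $\F_Q$ with independence number at most $a$. There is a spanning subgraph of $G_{N\times N}$, where $N=Q^{(t+1)/2}$, with the following properties. Its cocliques have size at most $aQ^{(t-1)/2}$. If it contains $AC_{2t}$, then there are closed walks $x_1,\dots,x_t,x_{t+1}=x_1$ in $\Gamma_1$ and $m_1,\dots,m_t,m_1$ in $\Gamma_2$ with
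\begin{equation}\label{eq:wenger}
\sum_{i=1}^t(x_{i+1}-x_i)\,(1,m_i,\dots,m_i^{t-1})=0.
\end{equation}
\end{lemma}

\begin{proof}
Take \emph{points} $(x,p)$ and \emph{blocks} $(m,b)$, both ranging over $\F_Q\times\F_Q^{t-1}$. Call them incident if $p+b=x(m,\dots,m^{t-1})$. Split the additive group $\F_Q^{t-1}$ as $A\oplus B$ with $|A|=|B|=Q^{(t-1)/2}$, and let $\pi_A,\pi_B$ be the projections. Place an incident pair in row $(x,\pi_Ap)$ and column $(m,\pi_Bb)$. The incidence equation determines $\pi_Bp$ and $\pi_Ab$ from these data, so each cell holds exactly one pair.

Join two cells horizontally if they have the same point and their values of $m$ are adjacent in $\Gamma_2$. Join two cells vertically if they have the same block and their values of $x$ are adjacent in $\Gamma_1$. A point is incident to exactly one block for each $m$, so each row consists of $|B|$ disjoint copies of $\Gamma_2$. Likewise each column consists of $|A|$ disjoint copies of $\Gamma_1$. This bounds the cocliques.

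In a copy of $AC_{2t}$, let the $i$th vertical edge have block $(m_i,b_i)$ and points $(x_i,p_i)$ and $(x_{i+1},p_{i+1})$. Then $p_{i+1}-p_i=(x_{i+1}-x_i)(m_i,\dots,m_i^{t-1})$, and summing over $i$ gives \eqref{eq:wenger}.
\end{proof}

\begin{corollary}\label{cor:wenger}
If $t\in\{2,3,5\}$ and $H$ is a simple cycle with $2t$ corners, then $\gr(H,K_k)=\Omega\bigl(k^{(t+1)/(t-1)}\bigr)$.
\end{corollary}

\begin{proof}
Let $\Gamma_1,\Gamma_2$ be complete, and let $Q$ be the largest power of $4$ with $Q^{(t-1)/2}<k$. A copy of $H$ would give a copy of $AC_{2t}$ and hence a solution of \eqref{eq:wenger}. A closed walk of length $2$, $3$ or $5$ visits some vertex $m_i$ exactly once. Any $t$ or fewer distinct vectors $(1,m,\dots,m^{t-1})$ are linearly independent, so $x_{i+1}=x_i$, a contradiction.
\end{proof}

The case $t=2$ completes the proof of Theorem~\ref{thm:cubic}. For Theorem~\ref{thm:two} we need the following part of a result of Janzer.

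\begin{lemma}[{\cite[Theorem 3.1]{Jan}}]\label{lem:janzer}
For integers $t\ge2$ and $s\ge1$ there is a constant $C$ with the following property. Let $\Gamma$ be a graph with $n$ vertices and at least $Cn^{1+1/t}$ edges. Let $\sim$ be a symmetric relation on its vertices such that, for all vertices $u$ and $v$, at most $s$ neighbors $w$ of $v$ satisfy $u\sim w$. Then $\Gamma$ has a $2t$-cycle in which no two distinct vertices are related.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The lower bounds are in Corollary~\ref{cor:wenger}. For the upper bound, let $d=\lfloor N/(4k)\rfloor$ and let $Z$ be the set of cells given by Lemma~\ref{lem:degree}. Each $z\in Z$ selects $d$ horizontal and $d$ vertical neighbors. Take independent random sets $A$ and $B$, each containing every cell independently with probability $1/d$. If exactly one selected horizontal neighbor of $z$ lies in $A$, call it $a(z)$. Define $b(z)$ in the same way using vertical neighbors and $B$. Call $z$ \emph{good} if both are defined, which has probability at least $e^{-2}$.

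For each $a\in A$, split $\{z:a(z)=a\}$ into as few groups of size at most $d$ as possible, by a rule depending only on $A$. We call these \emph{row groups} with \emph{center} $a$. Define column groups from $B$ in the same way. The expected number of groups is at most $4N^2/d$.

Two good cells $z\ne z'$ \emph{clash} if they share a row group and $b(z),b(z')$ share a row, or if they share a column group and $a(z),a(z')$ share a column. Condition on $A$ and on the part of $B$ in the column of a good cell $z$. Each other member of its row group then clashes with $z$ with probability at most $1/d$. By symmetry, given that $z$ is good it has at most two clashes in expectation, so it has at most three with probability at least $1/2$.

Let $\Gamma$ be the graph on the groups in which each good cell with at most three clashes joins its row group to its column group. It has no multiple edges, and $\mathbb E\,e(\Gamma)\ge N^2/30$. Some outcome therefore has $e(\Gamma)-d\,v(\Gamma)/240\ge N^2/60$, and hence
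\[
e(\Gamma)\ge N^2/60,\qquad v(\Gamma)\le240N^2/d.
\]
Relate two groups if their centers share a line. Among the neighbors of a row group, at most one has its center in a given column, and at most four have their centers in a given row. The symmetric statement holds for column groups. So Lemma~\ref{lem:janzer} applies with $s=5$ once $d^{t+1}\ge C'N^2$ for a suitable $C'=C'(t)$, which holds for some $N=O_t(k^{(t+1)/(t-1)})$. We obtain a $2t$-cycle whose centers lie in distinct rows and distinct columns. These centers, together with the $2t$ cells representing the edges of the cycle, form a copy of $AC'_{2t}$.
\end{proof}

\section{The Alternating Cycle $AC_6$}\label{sec:six}

Corollary~\ref{cor:wenger} gives only $\Omega(k^2)$ for $AC_6$. To reach the exponent $3$ we use the construction of Lemma~\ref{lem:wenger} with $t=2$, and destroy its alternating $6$-cycles by the choice of $\Gamma_1$ and $\Gamma_2$. Call two triangles with vertices in $\F_Q$ \emph{similar} if one is the image of the other under a map $x\mapsto\lambda x+\mu$ with $\lambda\ne0$.

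\begin{prop}\label{prop:similar}
Let $s$ be a sufficiently large even integer and $Q=2^{s^4}$. There are graphs $\Gamma_1,\Gamma_2$ on $\F_Q$, each with independence number less than $2^{300s^3}$, such that no triangle of $\Gamma_1$ is similar to a triangle of $\Gamma_2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $s$ be the largest even integer with $2^{s^4/2+300s^3}\le k$. Apply the construction of Lemma~\ref{lem:wenger} with $t=2$ to $\Gamma_1,\Gamma_2$. It has no coclique of size $k$, and
\[
N=Q^{3/2}\ge k^32^{-O(s^3)}=k^3\exp\bigl(-O((\log k)^{3/4})\bigr).
\]
A copy of $AC_6$ would give triangles $x_1x_2x_3$ in $\Gamma_1$ and $m_1m_2m_3$ in $\Gamma_2$. Summing $p_{i+1}-p_i=(x_{i+1}-x_i)m_i$ around it shows that $(x_2-x_1,x_3-x_2,x_1-x_3)$ is orthogonal to $(m_1,m_2,m_3)$. It is also orthogonal to $(1,1,1)$, so it is a nonzero multiple of $(m_3-m_2,m_1-m_3,m_2-m_1)$. The two triangles would then be similar, a contradiction.
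\end{proof}

For the rest of the section, set
\[
L=s^4,\qquad W=2^{s^3},\qquad q=2^{s^2},\qquad r=24s,\qquad g=4^r.
\]
The field $\F_Q$ has degree $n=s^2$ over $\F_q$. Give each pair of distinct elements $x,x'$ the \emph{color} $c(x,x')=\Nm(x+x')\in\F_q^*$, where $\Nm$ is the norm to $\F_q$. The characteristic is $2$, so a similarity multiplies all colors by one constant. We will arrange that every triangle of $\Gamma_i$ has colors $a,a,b$ with $b/a\in R_i$, where $R_1$ and $R_2$ are disjoint. The ratio $b/a$ is invariant under similarity, so this suffices.

To choose $R_1$ and $R_2$ we use the theorem of Koll\'ar, R\'onyai and Szab\'o \cite{KRS}: for distinct $d_1,\dots,d_n\in\F_{q^n}$ and any $b\in\F_q^*$, at most $n!$ elements $x\in\F_{q^n}$ satisfy $\Nm(x+d_i)=b$ for all $i$.

\begin{lemma}\label{lem:ratios}
There is a partition $\F_q^*=R_1\cup R_2$ with the following property. Let $i\in\{1,2\}$, let $\Lambda\subseteq\F_q^*$ have size at most $r$, and let $U_0,U_1\subseteq\F_Q$ be disjoint sets of size at least $W^{200}$. Then at least a $1/(2g^2)$ fraction of the pairs $(x,x')\in U_0\times U_1$ satisfy $c(x,x')\Lambda^{-1}\subseteq R_i$.
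\end{lemma}

\begin{proof}
Choose the partition uniformly at random. Call two $g$-tuples with no common entry \emph{rainbow} if the $g^2$ pairs between them have distinct colors. Given $\Lambda$, we can greedily select at least $g^2/r^2$ of these colors $b$ so that the sets $b\Lambda^{-1}$ are disjoint. The probability that none of these sets lies in $R_i$ is at most $\exp(-2^{-r}g^2/r^2)$. There are at most $2q^rQ^{2g}$ choices of $i$, $\Lambda$ and the tuples. By the union bound, there is a partition such that, for all $i$ and $\Lambda$, any two rainbow tuples have a suitable pair between them.

It remains to show that random tuples from $U_0$ and $U_1$ are often rainbow. Let $\eps=1/(4g^4)$. Suppose that $M$ elements of $U_0$ each have at least $\eps|U_1|$ pairs of one fixed color into $U_1$. Counting $n$-subsets of $U_1$ with the theorem above gives
\[
M\binom{\lceil\eps|U_1|\rceil}{n}\le n!\binom{|U_1|}{n},\qquad\text{so}\qquad M\le n!\,(2/\eps)^n\le W^{193}.
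\]
Summing over colors, for all but $qW^{193}\le\eps|U_0|$ elements of $U_0$, every color appears on less than an $\eps$ fraction of their pairs into $U_1$. The same holds with $U_0$ and $U_1$ exchanged.

Now sample $g$ independent uniform elements from each set. Any two of the $g^2$ pairs have the same color with probability at most $2\eps$, so the tuples are rainbow with probability at least $1/2$. The expected number of suitable pairs among the $g^2$ is therefore at least $1/2$.
\end{proof}

We now construct $\Gamma=\Gamma_i$ from $R=R_i$. As in the stepping-up method, we sort pairs by the first digit at which they differ. Constructions based on lexicographic structure also underlie the recent superpolynomial Ramsey bounds of Conlon, He, Nie and Post \cite{CHNP}, of Gishboliner, Hajebi and Li \cite{GHL}, and of Hajebi \cite{Haj}. The closest of these is Hajebi's counterexample to the multicolor Erd\H os--Hajnal conjecture, which also excludes rainbow triangles. In our setting the colors are prescribed by the field, and we must control their ratios as well.

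Identify $\F_Q$ with $\{0,1\}^L$. The \emph{level} of a pair is the first coordinate in which its elements differ. Call the elements of $[L]\times[W]$ \emph{keys}. Make the following choices independently. Each $x\in\F_Q$ receives uniform \emph{labels} $a_1(x),\dots,a_L(x)\in[W]$. It also receives a partial function $f_x$ from keys to $\F_q^*$, which is defined at each key with probability $\rho=W^{-2/3}$ and takes a uniform value there.

\begin{definition}[The graph $\Gamma$]
A pair $x,x'$ of level $j$ and color $b$ is an edge of $\Gamma$ if
\begin{itemize}
\item[(i)] $f_x(j,a_j(x'))=f_{x'}(j,a_j(x))=b$, and
\item[(ii)] at every key $(j',a)$ with $j'<j$ where $f_x$ and $f_{x'}$ are both defined, they have the same value $\lambda$, and $b/\lambda\in R$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:triangles}
Every triangle of $\Gamma$ has colors $a,a,b$ with $b/a\in R$.
\end{lemma}

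\begin{proof}
Any three distinct binary strings can be named $x,y,z$ so that $xy$ and $xz$ have the same level $j$ and $yz$ has a larger level. By (i), the functions $f_y$ and $f_z$ are both defined at $(j,a_j(x))$, with values $c(x,y)$ and $c(x,z)$. Now apply (ii) to $yz$.
\end{proof}

We turn to the independence number. Given $U\subseteq\F_Q$ and $j\in[L]$, call $x\in U$ \emph{heavy} if more than $|U|W^{-0.9}$ elements of $U$ have $j$th label $a_j(x)$. A pair in $U$ is a \emph{$(U,j)$-candidate} if it has level $j$, satisfies (ii), and contains no heavy element.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$ as $s\to\infty$, the following hold.
\begin{itemize}
\item[(P1)] For every set $V$ of $v$ elements with $2\le v\le\sqrt q$, fewer than $rv/2$ keys lie in the domains of two or more of the functions $f_x$, $x\in V$.
\item[(P2)] For every set $V$ of $W$ elements, fewer than $r$ indices $j$ satisfy $|a_j(V)|\le W^{0.9}$.
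\item[(P3)] If $|U|\ge W^2$ and there are at least $|U|^2/q$ $(U,j)$-candidates for some $j$, then $U$ spans an edge of $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
A given set violates (P1) with probability at most $(LWv^2\rho^2)^{rv/2}\le W^{-rv/8}=Q^{-3v}$, and there are at most $Q^v$ sets of size $v$. Property (P2) fails with probability at most $Q^WL^r(2^WW^{-0.1W})^r$, which is $o(1)$ since $W^{0.1r}=Q^{2.4}$.

For (P3), fix $U$ and $j$, and put $v=|U|$. Condition on all labels and on all functions at keys $(j',a)$ with $j'<j$. This determines the candidates. Suppose that there are at least $v^2/q$ of them, and choose a color $b$ shared by $m\ge v^2/q^2$ candidates. The events $f_x(j,a)=b$ are independent, each with probability $p=\rho/(q-1)$. Each of the $m$ candidates becomes an edge if two specified events of this kind occur. It shares one of these events with at most $2vW^{-0.9}$ other candidates, and shares both with none.

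Janson's inequality \cite[Theorem 2.14]{JLR} bounds the probability that no edge appears by $\exp(-\mu^2/(2\Delta))$. Here $\mu=mp^2$, and $\Delta$ is the sum, over ordered pairs of equal or overlapping candidates, of the probability that both become edges. We have
\[
\Delta\le\mu(1+2vW^{-0.9}p)\le3\mu vW^{-0.9}p,\qquad\text{so}\qquad\frac{\mu^2}{2\Delta}\ge\frac{vpW^{0.9}}{6q^2}\ge vW^{0.2}.
\]
A union bound over the at most $LQ^v$ choices of $j$ and $U$ for each $v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:similar}]
Fix an outcome satisfying (P1)--(P3). By Lemma~\ref{lem:triangles}, it suffices to show that every set $U^*$ of size $W^{300}$ spans an edge of $\Gamma$.

For $U\subseteq U^*$ with $|U|\ge W$, let $\delta(U)$ be the length of the longest common prefix of its elements. The \emph{kernel} of $U$ is the set of keys at which all $f_x$ with $x\in U$ are defined and equal, and $\kappa(U)$ denotes its size. Let $\nu(U)$ be the number of indices $j\le\delta(U)$ with $|a_j(U)|\le W^{0.9}$. None of $\delta,\kappa,\nu$ decreases on passing to a subset. By (P1) with $v=2$ and by (P2), we have $\kappa,\nu<r$. Choose such a set $U$ maximizing
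\[
\Phi(U)=|U|\,(1+1/L)^{\delta(U)}\,q^{2\kappa(U)+2\nu(U)}.
\]
Then $|U|\ge|U^*|/(3q^{4r})\ge W^{203}$. Put $j=\delta(U)+1$, and split $U$ into $U_0$ and $U_1$ according to the $j$th coordinate. Maximality has three consequences.
\begin{itemize}
\item[(a)] Both $U_0$ and $U_1$ have size at least $|U|/(L+1)$. Otherwise the larger part has a larger value of $\Phi$.
\item[(b)] Each key outside the kernel lies in the domain of $f_x$ for at most $|U|/q$ elements $x\in U$. Otherwise more than $|U|/q^2$ of the functions take one value there, and passing to those elements increases $\kappa$ and $\Phi$.
\item[(c)] At most $|U|/q$ elements of $U$ are heavy for the index $j$. Otherwise more than $|U|/(2q)$ heavy elements lie in one of $U_0,U_1$. They have at most $W^{0.9}$ distinct $j$th labels, so passing to them increases $\nu$ and $\Phi$.
\end{itemize}

Call a pair in $U$ \emph{linked} if the domains of its two functions share a key outside the kernel. Let $\beta$ be the fraction of pairs that are linked. Choose a uniformly random subset $V\subseteq U$ of size $v=\sqrt q$. For a key $e$ outside the kernel, let $m_e$ count the $x\in V$ with $f_x$ defined at $e$. The number of linked pairs in $V$ is at most
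\[
\sum_e\binom{m_e}2\le|\{e:m_e\ge2\}|+3\sum_e\binom{m_e}3.
\]
The first term on the right is less than $rv/2$ by (P1). Any two domains share fewer than $r$ keys, and by (b) the domain of a random third element contains a given key outside the kernel with probability at most $1/q$. Taking expectations gives
\[
\beta\binom v2\le\frac{rv}2+\frac{3r}q\binom v3,\qquad\text{so}\qquad\beta\le\frac{3r}{\sqrt q}.
\]

Finally, let $\Lambda$ be the set of values taken on the kernel, so that $|\Lambda|<r$. A pair in $U_0\times U_1$ has level $j$. It satisfies (ii) if it is not linked and its color $b$ has $b\Lambda^{-1}\subseteq R$. By Lemma~\ref{lem:ratios}, (a) and (c), the number of $(U,j)$-candidates is at least
\[
|U|^2\Bigl(\frac1{4(L+1)g^2}-\frac{3r}{\sqrt q}-\frac1q\Bigr)\ge\frac{|U|^2}q,
\]
because $g=2^{O(s)}$ and $q=2^{s^2}$. By (P3), the set $U$ spans an edge.
\end{proof}

\section{Implications for Hypergraph Ramsey Numbers}\label{sec:hyper}

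The tight cycle $C_{2t}^{(3)}$ has $2t$ cyclically ordered vertices, and its edges are the triples of consecutive vertices. We use the correspondence between $3$-graphs and grid subgraphs from \cite{CFHMSV,HMPRS}.

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Split the vertices of a $3$-graph on $2N$ vertices into $N$ columns and $N$ rows. Join $(x,y)$ to $(x',y)$ when $\{x,x',y\}$ is an edge, and join $(x,y)$ to $(x,y')$ when $\{x,y,y'\}$ is an edge. A coclique of size $k$ gives a copy of $S_k^{(3)}$ in the complement. The lines entered by a copy of $AC_{2t}$, taken in order, form a tight cycle. Hence $R(C_{2t}^{(3)},S_k^{(3)})\le2\gr(AC_{2t},K_k)$, and Theorems~\ref{thm:cubic} and~\ref{thm:many} apply.
\end{proof}

\section{Further Directions}\label{sec:further}

We have found the largest exponent among simple cycles other than the square, but not the exponent of every such cycle. For the $7$-cycle with six corners, our bounds are $\Omega(k^2)$ and $O(k^3)$.

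\begin{question}
Is $\gr(H,K_k)=O_H\bigl(k^{(t+1)/(t-1)}\bigr)$ for every simple cycle $H\ne AC_{2t}$ with $2t\ge4$ corners?
\end{question}

The exclusion of $AC_{2t}$ is necessary for $t=2$ by \cite{CFHMSV}, and for $t=3$ by Theorem~\ref{thm:six}. For large $t$, even the order of the excess of the exponent over $1$ is open.

\begin{question}
Can the factor $\ln t$ be removed from Theorem~\ref{thm:many}?
\end{question}

Lastly, a subpolynomial gap remains for the alternating $6$-cycle.

\begin{question}
Is $\gr(AC_6,K_k)\ge k^3/(\log k)^{O(1)}$?
\end{question}

\end{document}
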